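\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\begin{document}
\title[A short proof for long holes in $C_4$-free graphs]{A short proof of the Erd\H{o}s-P\'osa property for long holes in $C_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Huynh and Kwon: in a $C_4$-free graph, one can find in polynomial time either $k$ vertex-disjoint holes of length at least $6$, or $\mathcal{O}(k^2\log k)$ vertices meeting all such holes. The main step is a single scan along a shortest such hole, in which we try to drop its vertices, one at a time, from a hitting set.
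\end{abstract}
\maketitle

\section{Introduction}
Erd\H{o}s and P\'osa~\cite{EP65} proved that if a graph has no $k$ vertex-disjoint cycles, then $\mathcal{O}(k\log k)$ vertices suffice to meet all of its cycles. This paper concerns analogues of their theorem for induced cycles. A \emph{hole} is an induced cycle of length at least $4$, and a graph is \emph{$C_4$-free} if none of its holes has length $4$. Kim and Kwon showed that holes behave much like cycles.

\begin{theorem}[Kim and Kwon~\cite{KK20}]\label{thm:kk}
If a graph has no $k$ vertex-disjoint holes, then some set of $\mathcal{O}(k^2\log k)$ vertices meets all of its holes.
\end{theorem}

They also showed that no bound depending only on $k$ exists for holes of length at least $\ell$ when $\ell\ge5$, and they asked whether such a bound exists in $C_4$-free graphs. Huynh and Kwon settled the case $\ell=6$. Following them, we say that a hole is \emph{long} if its length is at least $6$. A \emph{hitting set} of a graph is a set of its vertices that meets every long hole.

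\begin{theorem}[Huynh and Kwon~\cite{HK21}]\label{thm:main}
For some function $f(k)=\mathcal{O}(k^2\log k)$ and all positive integers $k$, every $C_4$-free graph $G$ has $k$ vertex-disjoint long holes or a hitting set of size at most $f(k)$. Given $G$ and $k$, one of the two can be found in polynomial time.
\end{theorem}

As observed in~\cite{HK21}, Theorem~\ref{thm:kk} follows by first deleting a maximal family of disjoint holes of length $4$ or $5$. Two related results hold for every $\ell$. Wei{\ss}auer~\cite{W18} obtained a bound for graphs with no $K_{s,s}$ subgraph, a hypothesis that rules out large cliques. Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald, and Rz\k{a}\.zewski~\cite{CMPRR26} treated all graphs, but they pack pairwise non-adjacent holes and delete neighborhoods instead of vertices.

Our purpose is to give a short proof of Theorem~\ref{thm:main}, including the algorithm, that relies on no outside result. The only earlier proof we know of is the original one.

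We keep the two opening moves of~\cite{HK21}, both of which go back to~\cite{KK20}. The first is a reduction to the case where a shortest long hole $C$ meets all long holes. The second is the fact that the vertices with many neighbors on $C$ form a clique $D$. The bulk of the original proof~\cite[Sections~5--7]{HK21} comes afterwards. It consists of two greedy packings, an extremal ear decomposition with restrictions on chords, a treatment of cycles pendant to that decomposition, and an analysis of the holes that run alongside $C$.

We replace all of this by one scan and one proposition. Starting from the hitting set $X=V(C)$, we try to drop the vertices of $C$ from $X$ in turn. If $x$ cannot be dropped, then some long hole $H_x$ meets $X$ only in $x$. The holes $H_x$ that stay close to $x$ will be pairwise disjoint. From pieces of the others we build a graph $F$ of bounded degree, a \emph{frame} in the tradition of Simonovits~\cite{S67} (see also~\cite{BHJ18,BJS18}).

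The new point is that the chords of this frame need no attention. Suppose that $H_x$ travels far from $x$. Then $F$ contains no detour around $x$ that stays close to $x$, because splicing it into $H_x$ would give a long hole missed by $X$. So every detour travels far from $x$, and therefore yields a long hole when it is closed up through $x$.

\subsection*{Paper Outline}
Section~\ref{sec:prelim} contains notation and three standard tools. The reduction is in Section~\ref{sec:reduction}, and the clique $D$ is in Section~\ref{sec:structure}. We describe the scan in Section~\ref{sec:scan} and finish the proof in Section~\ref{sec:packing}. Section~\ref{sec:open} discusses two open problems.

\section{Basic Definitions and Tools}\label{sec:prelim}
Graphs are finite and simple, and logarithms have base $2$. For a subgraph $Q$ of a graph $G$, we write $N[Q]$ for the set of vertices that lie in $Q$ or have a neighbor in $Q$. The first two lemmas are versions of~\cite[Lemmas~3.2 and~3.3]{HK21}.

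\begin{lemma}\label{lem:three}
Let $P$ and $Q$ be paths in $G$ with the same ends, where $P$ is induced. If three consecutive vertices of $P$ lie outside $N[Q]$, then $G[V(P\cup Q)]$ contains a long hole.
\end{lemma}
\begin{proof}
The three vertices are the internal vertices of a subpath $y_0y_1y_2y_3y_4$ of $P$. The graph $G[V(P\cup Q)]-\{y_1,y_2,y_3\}$ is connected, and only its vertices $y_0$ and $y_4$ have neighbors in $\{y_1,y_2,y_3\}$. A shortest $(y_0,y_4)$-path in this graph has length at least $2$, and forms a long hole with $y_0y_1y_2y_3y_4$.
\end{proof}

\begin{lemma}\label{lem:find}
In polynomial time, we can find a shortest long hole of $G$ or decide that there is none.
\end{lemma}
\begin{proof}
For each induced path $y_0y_1y_2y_3y_4$, look for a shortest $(y_0,y_4)$-path with no internal vertex in $N[y_1y_2y_3]$. This gives a shortest long hole containing $y_0y_1y_2y_3y_4$, if there is one. Return the shortest hole found.
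\end{proof}

The \emph{excess} of a graph is its number of edges minus its number of vertices. Let $s_k$ be the least positive integer $s$ with $s\ge 4k\log(4s)$, so that $s_k=\mathcal{O}(k\log k)$. The next lemma is proved by the classical argument of Erd\H{o}s and P\'osa~\cite{EP62} and Simonovits~\cite{S67}. We repeat it because the lemma is usually stated for maximum degree $3$.

\begin{lemma}\label{lem:cycles}
In a graph with maximum degree at most $4$ and excess at least $s_k$, we can find $k$ vertex-disjoint cycles in polynomial time.
\end{lemma}
\begin{proof}
Let $s=s_k$. As long as possible, delete a vertex of degree at most $1$, a component that is a cycle, or, if the excess is greater than $s$, an edge. The first two operations do not lower the excess. What remains is a subdivision of a non-empty multigraph with minimum degree at least $3$ and excess at most $s$. This multigraph has at most $2s$ vertices, so breadth-first search finds a cycle of length at most $2\log(4s)$ in it. Deleting the vertices of the corresponding cycle of the subdivision lowers the excess by at most $4\log(4s)\le s/k$. The excess is thus still positive after $k-1$ such rounds, so we can perform $k$ of them.
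\end{proof}

\section{A Reduction to One Hole}\label{sec:reduction}
It is enough to prove the following statement, where $\mu_k:=4000(2k+s_k)$.

\begin{theorem}\label{thm:main2}
Given a positive integer $k$, a $C_4$-free graph $G$, and a shortest long hole $C$ of $G$ such that $V(C)$ is a hitting set, we can find in polynomial time $k$ vertex-disjoint long holes or a hitting set of size at most $\mu_k$.
\end{theorem}

The deduction is the one used in~\cite{HK21,KK20}, and is a form of iterative compression~\cite{RSV04}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_1=G$. While $G_i$ has a long hole, find a shortest one $C^i$ and let $G_{i+1}=G_i-V(C^i)$. This gives disjoint long holes $C^1,\dots,C^p$, so we may assume that $p<k$. The set $Z_{p+1}=\emptyset$ is a hitting set of $G_{p+1}$. For $i=p,\dots,1$, given a hitting set $Z_{i+1}$ of $G_{i+1}$, apply Theorem~\ref{thm:main2} to $G_i-Z_{i+1}$ and $C^i$. We obtain either $k$ disjoint long holes, or at most $\mu_k$ vertices that together with $Z_{i+1}$ form a hitting set $Z_i$ of $G_i$. In the end $|Z_1|\le(k-1)\mu_k=\mathcal{O}(k^2\log k)$.
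\end{proof}

\section{Structure Around the Hole $C$}\label{sec:structure}
From now on, $k$, $G$, and $C=c_1c_2\cdots c_nc_1$ are as in Theorem~\ref{thm:main2}. We assume that $n>80$, since otherwise we can return $V(C)$. Let $D$ be the set of vertices with at least four neighbors on $C$. Note that $D$ is disjoint from $C$. The following lemma is essentially~\cite[Lemmas~4.1 and~4.2]{HK21}.

\begin{lemma}\label{lem:clique}
Each vertex of $D$ has a neighbor among any three consecutive vertices of $C$, and $D$ is a clique. In particular, every hole $H$ has at most two vertices in $D$, and $H-D$ is connected.
\end{lemma}
\begin{proof}
Suppose that $d\in D$ has no neighbor among some three consecutive vertices of $C$. Extend them to a subpath of $C$ in which exactly the two ends are adjacent to $d$. This path omits at least two neighbors of $d$ on $C$. Together with $d$ it therefore forms a long hole shorter than $C$, a contradiction.

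Suppose next that $a,b\in D$ are non-adjacent. Each of $\{c_1,c_2,c_3\}$, $\{c_5,c_6,c_7\}$, and $\{c_9,c_{10},c_{11}\}$ contains the interior of an induced $(a,b)$-path, of length $2$, $3$, or $4$. Two of these three paths have the same parity, and they form a hole of length $4$, $6$, or $8$. But $G$ has no such hole.
\end{proof}

For $z\notin D$, let $B_r(z)$ be the set of vertices at distance at most $r$ from $z$ \emph{in the graph $G-D$}. In place of the distance estimates of~\cite[Section~4.2]{HK21}, a crude count suffices.

\begin{lemma}\label{lem:ball}
For every $z\notin D$, the set $B_{20}(z)$ contains at most $741$ vertices of $C$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be two such vertices. Let $Q$ be an $(a,b)$-path in $G-D$ with at most $41$ vertices, and let $P$ be a shortest $(a,b)$-path in $C$. Then $G[V(P\cup Q)]$ has at most $n/2+40<n$ vertices, and so has no long hole. By Lemma~\ref{lem:three}, $N[Q]$ contains one of any three consecutive vertices of $P$. Since $Q$ avoids $D$, at most $3\cdot41=123$ vertices of $C$ are in $N[Q]$. Hence $P$ has fewer than $3\cdot124$ vertices, that is, $b$ is within distance $370$ of $a$ on $C$.
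\end{proof}

\section{Scanning the Hole $C$}\label{sec:scan}
Let $H$ be a long hole containing a vertex $x$ of $C$. The pair $(x,H)$ is \emph{local} if $V(H)\subseteq B_{10}(x)\cup D$. If it is not local, choose a component of $H-D-x$ that is not contained in $B_{10}(x)$. This component is a path, and since $H-D$ is connected, it has an end $u$ adjacent to $x$. Let $L$ be the subgraph of $H$ induced by $x$ and this component. There are two possibilities.
\begin{itemize}
\item If $H$ avoids $D$, then $L=H$ and we call the pair \emph{closed}. Let $v$ be the neighbor of $x$ on $H$ other than $u$.
\item If $H$ meets $D$, then $L$ is a path starting at $x$ and we call the pair \emph{open}. Let $v\in D$ be the vertex of $H$ that follows the last vertex of $L$.
\end{itemize}
In both cases, $V(L-x)\cup\{v\}$ induces a $(u,v)$-path $P$ of $H-x$, which has a vertex outside $B_{10}(x)\cup D$.

The scan maintains a hitting set $X$, a set $M\subseteq X$ of \emph{marked} vertices, and a subgraph $F$ of $G-D$.

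\medskip
\noindent\textbf{Algorithm. (Scan)}
Start with $X=V(C)$, $M=\{c_n\}$, and $F$ empty. The vertices $c_1,\dots,c_n$ take one turn each, in this order. In the turn of $x$, apply the first rule that fits.
\begin{enumerate}[(1)]
\item If $B_{20}(x)$ contains a marked vertex, change nothing. We say that $x$ is \emph{skipped}.
\item If $X\setminus\{x\}$ is a hitting set, remove $x$ from $X$.
\item Otherwise $x$ is a \emph{root}. Let $X_x$ be the current set $X$, and choose a long hole $H_x$ with $V(H_x)\cap X_x=\{x\}$. Call $x$ local, closed, or open according to the pair $(x,H_x)$.

If $x$ is not local, let $L_x,P_x,u_x,v_x$ be as above, and let $Y_x$ be the vertex set of the component of $L_x-V(F)$ containing $x$. Add to $F$ the vertices of $Y_x$ and the edges of $L_x$ incident with them. The at most two ends of these edges outside $Y_x$ are the \emph{attachments} of $x$.

Whether or not $x$ is local, add $x$, its attachments (if any), and the vertices of $V(H_x)\cap D$ to both $M$ and $X$.
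\end{enumerate}

\medskip
The set $X$ is a hitting set at all times, and a vertex can leave it only in its own turn, by rule~(2). So roots and skipped vertices are in $X$ throughout, and marked vertices never leave $X$. In particular, a root $x$ lies on no hole $H_y$ with $y\ne x$. Hence $x$ is not in $F$ when its turn begins, and $Y_x$ is well defined. By Lemma~\ref{lem:find}, the scan takes polynomial time. Unless stated otherwise, $X$, $M$, and $F$ now denote the final values.

\begin{lemma}\label{lem:scan}
The scan has the following properties.
\begin{enumerate}[(a)]
\item For each root $x$, the hole $H_x$ contains no skipped vertex, and no vertex marked before the turn of $x$. In particular, $F$ contains no skipped vertex.
\item For each root $x$, every vertex of $X_x\cap B_{20}(x)$ other than $x$ is skipped. In particular, $B_{20}(x)$ contains no other root.
\item The maximum degree of $F$ is at most $4$. The neighbors in $F$ of a closed root $x$ are $u_x$ and $v_x$, and the only neighbor in $F$ of an open root $x$ is $u_x$.
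\end{enumerate}
\end{lemma}
\begin{proof}
The vertices excluded in (a) all belong to $X_x\setminus\{x\}$, which $H_x$ avoids.

For (b), each vertex $z\in X_x\setminus\{x\}$ was marked before the turn of $x$, was skipped before it, or is a vertex of $C$ whose turn comes later. Let $z\in B_{20}(x)$. The first case is impossible because $x$ is not skipped. In the third case $z$ will be skipped, because $x$ is marked by then.

For (c), a vertex has degree at most $2$ when it enters $F$. Its degree grows only in a turn in which it is an attachment, and then by at most $2$. It is marked in that turn, so by (a) this happens at most once. A root is marked as it enters $F$, so it never gains further neighbors.
\end{proof}

Let $x=c_i$ be a root. Since $c_n$ is marked from the start, $i\le n-2$. Define
\[
W_x:=\{c_i,c_{i+1},c_{i+2}\}\qquad\text{and}\qquad T_x:=\{c_{i+1},c_{i+2}\}\cup(V(H_x)\cap D).
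\]
We have $W_x\subseteq X_x\cap B_2(x)$, so $c_{i+1}$ and $c_{i+2}$ are skipped. The vertices of $V(H_x)\cap D$ are marked in the turn of $x$. By Lemma~\ref{lem:scan}(a) and (b), the sets $T_x$ are therefore disjoint from each other and from $V(F)$. For a subgraph $K$ of $F$, let $K^+$ be the union of $V(K)$ and the sets $T_x$ for all roots $x\in V(K)$. Then vertex-disjoint subgraphs $K$ of $F$ have disjoint sets $K^+$.

\section{Packing Long Holes}\label{sec:packing}
We first show that a path which stays near a vertex and a path which strays from it together yield a long hole.

\begin{lemma}\label{lem:far}
Let $x\notin D$, let $r$ be a positive integer, and let $P$ and $Q$ be $(u,v)$-paths that avoid $D$ except possibly at $v$. Suppose that $P$ is induced, $V(Q)\subseteq B_r(x)\cup D$, and $V(P)\not\subseteq B_{r+4}(x)\cup D$. Then $G[V(P\cup Q)]$ contains a long hole.
\end{lemma}
\begin{proof}
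Let $y$ be a vertex of $P$ outside $B_{r+4}(x)\cup D$. It is not on $Q$, so it is an internal vertex of $P$. The subpath of $P$ from $u$ to $y$ lies in $G-D$ and starts in $B_r(x)$. Hence the three vertices just before $y$ exist and lie outside $B_{r+1}(x)\cup D$, and thus outside $N[Q-D]$. They are not adjacent to $v$ either, since $P$ is induced. Now apply Lemma~\ref{lem:three}.
\end{proof}

A non-local root is \emph{attached} if it has an attachment, and \emph{free} otherwise. If $x$ is free, then $V(L_x)=Y_x$ and $L_x$ is a subgraph of $F$. We say that a subgraph of $F$ is \emph{useful} if it is
\begin{enumerate}[(i)]
\item the graph $L_x$ for a free root $x$,
\item a cycle, or
\item a path whose ends are two distinct open roots.
\end{enumerate}

\begin{proposition}\label{prop:useful}
If $K$ is useful, then $G[K^+]$ contains a long hole.
\end{proposition}
\begin{proof}
We first find a non-local root $x\in V(K)$ and a set $S\subseteq K^+$ such that $G[S]$ is connected, $u_x,v_x\in S$, and
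\begin{equation}\label{eq:S}
S\setminus\{v_x\}\ \subseteq\ V(F-x)\cup\bigl(V(C)\setminus B_6(x)\bigr).\tag{$*$}
\end{equation}
In case (i), take $S=V(P_x)$.

In case (ii), let $x$ be the last root in whose turn an edge of $K$ was added to $F$. Then $K$ meets $Y_x$. At the end of that turn, the frame already contains $K$, the set $Y_x$ is connected in it, and the vertices of $Y_x$ have degree at most $2$ in it. So $K$ contains all of $Y_x$, including $x$. By Lemma~\ref{lem:scan}(c), $x$ is closed and its neighbors on $K$ are $u_x$ and $v_x$. Take $S=V(K-x)$.

In case (iii), let $x$ and $y$ be the ends of $K$. By Lemma~\ref{lem:scan}(c), $K-x$ is a $(u_x,y)$-path. The vertex $v_x\in D$ has a neighbor in $W_y$ by Lemma~\ref{lem:clique}, and $W_y$ avoids $B_6(x)$ because $y\notin B_{20}(x)$. Take $S=V(K-x)\cup W_y\cup\{v_x\}$.

\medskip
Let $Q$ be a shortest $(u_x,v_x)$-path in $G[S]$. It is induced, and by~\eqref{eq:S} it avoids $D$ except possibly at $v_x$. Suppose that $V(Q)\subseteq B_6(x)\cup D$. By~\eqref{eq:S}, the vertices of $Q-v_x$ then lie in $V(F-x)\cap B_6(x)$, so they avoid $X_x$ by Lemma~\ref{lem:scan}(a) and (b). The path $P_x$ also avoids $X_x$, and it has a vertex outside $B_{10}(x)\cup D$. Lemma~\ref{lem:far}, applied to $P_x$ and $Q$ with $r=6$, gives a long hole in $G-X_x$. This is impossible, since $X_x$ is a hitting set.

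Therefore $V(Q)\not\subseteq B_6(x)\cup D$. The vertex $u_x$ is adjacent to $x$, and $v_x$ is adjacent to $x$ or belongs to $D$. In either case there is a $(u_x,v_x)$-path $R$ with interior in $W_x$, and $V(R)\subseteq B_2(x)\cup D$. Lemma~\ref{lem:far}, applied to $Q$ and $R$ with $r=2$, gives a long hole with all of its vertices in $S\cup W_x\subseteq K^+$.
\end{proof}

It only remains to count the roots.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Run the scan. By Proposition~\ref{prop:useful} and Lemma~\ref{lem:find}, any $k$ disjoint useful subgraphs can be turned into $k$ disjoint long holes in polynomial time.

\medskip
\noindent\textbf{Case 1.} There are at least $k$ local roots.

Their holes $H_x$ are pairwise disjoint. Indeed, the balls $B_{10}(x)$ are pairwise disjoint by Lemma~\ref{lem:scan}(b), and so are the sets $V(H_x)\cap D\subseteq T_x$.

\medskip
\noindent\textbf{Case 2.} There are at least $k$ free roots.

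Their graphs $L_x$ are useful, and they are pairwise disjoint because the sets $Y_x$ are.

\medskip
\noindent\textbf{Case 3.} There are more than $s_k$ attached roots.

In the turn of a closed root $x$, the frame gains $|Y_x|+1$ edges if $x$ is attached, and $|Y_x|$ edges if $x$ is free. For an open root, both numbers are smaller by one. So the excess of $F$ is the number of attached roots minus the number of open roots.

Form an auxiliary graph $F'$ from $F$ by linking the open roots, if there are any, into a path with new edges. Then $F'$ has excess at least $s_k$. It is simple by Lemma~\ref{lem:scan}(b), and has maximum degree at most $4$ by Lemma~\ref{lem:scan}(c). Lemma~\ref{lem:cycles} gives $k$ disjoint cycles of $F'$. Since the new edges alone contain no cycle, each of these is a cycle of $F$ or contains a path of $F$ between two distinct open roots. We thus have $k$ disjoint useful subgraphs.

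\medskip
If no case applies, there are at most $2(k-1)+s_k$ roots. At most five vertices are marked in the turn of each root, so $|M|\le5(2k+s_k)$. Every vertex of $X$ is marked or skipped, and every skipped vertex lies in $V(C)\cap B_{20}(z)$ for some $z\in M\setminus D$. By Lemma~\ref{lem:ball}, the hitting set $X$ satisfies
\[
|X|\le 742\,|M|\le 3710(2k+s_k)\le\mu_k.\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}
Our argument does not settle the question of Kim and Kwon for holes of length at least $\ell\ge7$. We used $C_4$-freeness only to prove that $D$ is a clique, and this step fails for $\ell=7$. To see this, let $n\ge8$ be a multiple of $4$, and add two non-adjacent vertices $a$ and $b$ to a cycle $C=c_1\cdots c_nc_1$. Join $a$ to the vertices $c_i$ with $i\equiv0,1\pmod4$, and join $b$ to the other vertices of $C$. Every hole other than $C$ has length $5$ or $6$, and yet $D=\{a,b\}$.

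Huynh and Kwon~\cite{HK21} conjecture that Theorem~\ref{thm:main} holds with $f(k)=\mathcal{O}(k\log k)$. Here, as in their proof, the extra factor of $k$ comes only from the reduction in Section~\ref{sec:reduction}. It would be interesting to know whether a single scan can handle all of the holes $C^1,\dots,C^p$ at once.

\begin{thebibliography}{10}

\bibitem{BHJ18}
H.~Bruhn, M.~Heinlein, and F.~Joos.
Frames, $A$-paths, and the \EP{} property.
\emph{SIAM J. Discrete Math.}, 32:1246--1260, 2018.

\bibitem{BJS18}
H.~Bruhn, F.~Joos, and O.~Schaudt.
Long cycles through prescribed vertices have the \EP{} property.
\emph{J. Graph Theory}, 87:275--284, 2018.

\bibitem{CMPRR26}
J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, A.~Reinald, and P.~Rz\k{a}\.zewski.
Induced \EP{} property for long holes, long thetas, and beyond.
arXiv:2607.07697, 2026.

\bibitem{EP62}
P.~Erd\H{o}s and L.~P\'osa.
On the maximal number of disjoint circuits of a graph.
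\emph{Publ. Math. Debrecen}, 9:3--12, 1962.

\bibitem{EP65}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canad. J. Math.}, 17:347--352, 1965.

\bibitem{HK21}
T.~Huynh and O.~Kwon.
On the \EP{} property for long holes in $C_4$-free graphs.
arXiv:2105.11799, 2021.

\bibitem{KK20}
E.~J. Kim and O.~Kwon.
\EP{} property of chordless cycles and its applications.
\emph{J. Combin. Theory Ser. B}, 145:65--112, 2020.

\bibitem{RSV04}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.}, 32:299--301, 2004.

\bibitem{S67}
M.~Simonovits.
A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits.
\emph{Acta Math. Acad. Sci. Hungar.}, 18:191--206, 1967.

\bibitem{W18}
D.~Wei{\ss}auer.
In absence of long chordless cycles, large tree-width becomes a local phenomenon.
arXiv:1803.02703, 2018.

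\end{thebibliography}
\end{document}
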